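\documentclass[final]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage{thmtools,thm-restate}

\setlist[enumerate]{label=\textup{(\roman{*})}}
\hypersetup{hypertexnames=false}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ort}{\operatorname{O}}
\newcommand{\bk}{\boldsymbol{\kappa}}
\numberwithin{equation}{section}

\title{Density of languages in shift spaces beyond finite groups}
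\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Languages recognized by finite groups, and more generally rational languages, are known to have a density under every shift-invariant measure. We show that an arbitrary language can fail to have a density for only two reasons. Either it contains a parity pattern built on the Zimin words, or every countable binary matrix occurs in its Hankel matrix. When neither happens, the density under an ergodic measure is given by a formula on an ergodic extension. For subsets of a finitely generated group whose Hankel matrix omits some countable matrix, the condition is necessary and sufficient: all translates of the subset have densities under all invariant measures if and only if the parity pattern is absent. An example shows that this equivalence fails without the hypothesis on the Hankel matrix. We apply the results to bounded semialgebraic subsets of matrix groups, which cover the cut-point languages of measure-once quantum automata, and we classify the rational subsets of $\Z^d$.
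\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The density of a language measures how likely a long word is to belong to it. For words drawn from a Bernoulli measure, the existence of densities of rational languages goes back to Berstel~\cite{Berstel}. Given a shift-invariant probability measure $\mu$ on $A^\Z$, the \emph{density} of $L\subseteq A^*$ is the limit
\[
\delta_\mu(L)=\lim_{N\to\infty}\frac1N\sum_{n=0}^{N-1}\mu([L\cap A^n]),
\]
if it exists. Here $[L\cap A^n]$ is the set of sequences $x$ with $x_0\cdots x_{n-1}\in L$.

Berth\'e, Goulet-Ouellet, Nyberg-Brodda, Perrin and Petersen~\cite[Theorem~1.1]{BGNPP} proved that this limit exists when $L=\varphi^{-1}(K)$ for a morphism $\varphi$ onto a finite group $G$ and a subset $K\subseteq G$. For ergodic $\mu$ they obtained
\begin{equation}\label{eq:finite}
\delta_\mu(L)=\sum_{g\in G}p(\{g\})\,p(gK),
\end{equation}
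where $p$ is the marginal on $G$ of any ergodic lift of $\mu$ to the skew product $(g,x)\mapsto(g\varphi(x_0),Sx)$. Berth\'e, Goulet-Ouellet and Perrin~\cite{BGP} extended the existence statement to all rational languages. Subsequent work on sequential densities~\cite{BP} and on outputs of transducers~\cite{BGKPV} also concerns finite automata.

In the present paper the recognizing group or monoid may be infinite. Densities then need not exist, and we show that a failure always comes from one of the following two patterns. Recall that the \emph{Zimin words} on the letters $z_0,z_1,\ldots$ are defined by $Z_0=\varepsilon$ and $Z_{k+1}=Z_kz_kZ_k$. A \emph{Zimin factor} is a nonempty factor of one of these words, and its \emph{height} is the largest $k$ such that it contains $z_k$.

\begin{definition}\label{d:patterns}
Let $K$ be a subset of a monoid $M$.
\begin{enumerate}
\item $K$ is \emph{alternating} if there are a morphism $h\colon\{z_0,z_1,\ldots\}^*\to M$ and an element $v\in M$ such that, for every Zimin factor $w$,
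\[
h(w)v\in K\iff w\text{ has even height}.
\]
\item $K$ is \emph{wild} if, for every map $c\colon\N\times\N\to\{0,1\}$, there are elements $u_i,v_j\in M$ such that $1_K(u_iv_j)=c(i,j)$ for all $i,j\in\N$.
\end{enumerate}
\end{definition}

Thus $K$ is not wild as soon as its \emph{Hankel matrix} $(1_K(uv))_{u,v\in M}$ omits a single finite or countable matrix. This holds for semialgebraic sets of matrices, and more generally whenever the Hankel matrix has finite Vapnik--Chervonenkis dimension. Our first main result is the following.

\begin{restatable}{theorem}{firstmain}\label{t:first-main}
Let $A$ be a finite or countable alphabet and let $L\subseteq A^*$ be neither wild nor alternating. Then $\delta_\mu(L)$ exists for every shift-invariant probability measure $\mu$ on $A^\Z$. Moreover, if $\mu$ is ergodic, there are an ergodic extension $(Y,\bar\mu,T)$ of $(A^\Z,\mu,S)$ and a measurable set $R\subseteq Y\times Y$ such that, for all measurable $B,B'\subseteq Y$,
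\[
\lim_{N\to\infty}\frac1N\sum_{n=0}^{N-1}\bar\mu\bigl(B\cap[L\cap A^n]\cap T^{-n}B'\bigr)=(\bar\mu\times\bar\mu)\bigl(R\cap(B\times B')\bigr).
\]
In particular $\delta_\mu(L)=(\bar\mu\times\bar\mu)(R)$.
\end{restatable}

Rational languages are neither wild nor alternating (Lemma~\ref{l:ladder}), so the theorem contains the existence results of~\cite{BGNPP,BGP}. For a finite group one may take for $Y$ the skew product and for $R$ the set of pairs $((g,x),(g',x'))$ with $g'\in gK$. The last formula then becomes~\eqref{eq:finite}.

Our second main result shows that alternation is the exact obstruction.

\begin{restatable}{theorem}{secondmain}\label{t:second-main}
Let $A$ be a finite alphabet and let $\varphi\colon A^*\to G$ be a morphism onto a group which maps some letter to the identity. For a subset $K\subseteq G$ which is not wild, the following conditions are equivalent.
\begin{enumerate}
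\item $K$ is not alternating.
\item Each language $\varphi^{-1}(Kg)$, $g\in G$, has a density under every shift-invariant probability measure.
\item Each language $\varphi^{-1}(Kg)$, $g\in G$, has a density in every minimal uniquely ergodic shift space.
\end{enumerate}
\end{restatable}

Every finitely generated group admits such a morphism. A similar equivalence holds in arbitrary monoids if countable alphabets are allowed (Proposition~\ref{p:monoid}).

One would like Theorem~\ref{t:second-main} to hold for every subset $K$. This is false already in $\Z$ (Example~\ref{ex:straus}). Our hypothesis is therefore the weakest sufficient one that can be expressed by excluding countable submatrices of the Hankel matrix. We do not obtain a criterion for wild sets.

Here is a concrete consequence of Theorem~\ref{t:first-main}.

\begin{restatable}{corollary}{thirdmain}\label{c:matrix}
Let $\varphi\colon A^*\to\GL_d(\R)$ be a morphism and let $K$ be a semialgebraic set with compact closure in $\GL_d(\R)$. Then $\varphi^{-1}(K)$ has a density under every shift-invariant probability measure.
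\end{restatable}

The languages accepted by measure-once quantum automata with an \emph{isolated} cut point are exactly those recognized by finite groups~\cite{BrodskyPippenger}, that is, the languages treated in~\cite{BGNPP}. Corollary~\ref{c:matrix} covers arbitrary cut points, and in this case~\eqref{eq:finite} remains valid with an integral in place of the sum (Proposition~\ref{p:compact}).

Let us place these results among other limit theorems. The theorems of Beck and Schwartz~\cite{BeckSchwartz} and of Kieffer and Rahe~\cite{KiefferRahe} give Ces\`aro convergence for coefficients of stationary products of contractions of a reflexive space, and of stochastic matrices, respectively. Such coefficients satisfy Grothendieck's double limit condition, which the indicator functions of our languages may violate (Example~\ref{ex:rotation}). Closer in spirit is the theorem of Adams and Nobel~\cite{AdamsNobel} that a family of sets either is uniformly approximable by finite partitions or has infinite Vapnik--Chervonenkis dimension. Proposition~\ref{p:wild} is an alternative of the same kind.

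An infinite group need not carry a skew product with a finite invariant measure. We work instead with the $\Z^2$-action which moves the two ends of a long factor independently. We analyze it with the Furstenberg--Zimmer theory of compact extensions~\cite{Furstenberg,Zimmer} and with Austin's sated extensions~\cite{Austin}, of which an ergodic version appears in~\cite{DonosoSun}. The inductive selection of positions in Section~\ref{s:existence} is inspired by the proofs of the Erd\H{o}s sumset conjecture by Moreira, Richter and Robertson~\cite{MRR} and by Host~\cite{Host}.

The paper is organized as follows. Section~\ref{s:prelim} fixes notation and gives two elementary properties of the patterns. Section~\ref{s:limit} constructs the $\Z^2$-actions and their sated extensions. Theorem~\ref{t:first-main} is proved in Section~\ref{s:existence} and Theorem~\ref{t:second-main} in Section~\ref{s:converse}. Section~\ref{s:examples} contains the applications and the counterexample.

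\section{Symbolic dynamics and the two patterns}\label{s:prelim}

Alphabets are finite or countable, and $S$ denotes the shift map on $A^\Z$. By a \emph{system} we mean an ergodic invertible measure-preserving transformation $T$ of a standard probability space $(Y,\mu)$, together with a measurable map $Y\to A$. For $y\in Y$ we write $y_n$ for the letter attached to $T^ny$, and $y_{[i,j)}=y_i\cdots y_{j-1}$. The notation $[L\cap A^n]$ stands for $\{y\mid y_{[0,n)}\in L\}$. An extension of a system inherits its letters, and we use the symbols $\mu$ and $T$ in all systems.

If $\varphi\colon A^*\to M$ is a morphism and $v\in M$, and if the language $\{w\mid\varphi(w)v\in K\}$ is wild or alternating, then clearly $K$ has the same property. A \emph{ladder} for $K\subseteq M$ is a pair of sequences $(u_i)_{i\in\N}$, $(v_j)_{j\in\N}$ in $M$ such that $u_iv_j\in K$ if and only if $i>j$.

\begin{lemma}\label{l:ladder}
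A wild or alternating set has a ladder. In particular, a rational language is neither wild nor alternating.
\end{lemma}

\begin{proof}
The wild case is immediate. In the alternating case, define factorizations $Z_k=p_kq_k$ by $p_0=q_0=\varepsilon$ and
\[
(p_{k+1},q_{k+1})=
\begin{cases}
(Z_kz_kp_k,\ q_k)&\text{if $k$ is even},\\
(p_k,\ q_kz_kZ_k)&\text{if $k$ is odd}.
\end{cases}
\]
Then $p_{2i+1}q_{2j+2}$ is a Zimin factor of height $\max(2i,2j+1)$. Hence $u_i=h(p_{2i+1})$ and $v_j=h(q_{2j+2})v$ form a ladder. A ladder gives infinitely many distinct rows of the Hankel matrix, which is impossible for a rational language.
\end{proof}

Given elements $g_0,g_1,\ldots$ of a group, set $\Gamma_0=\{1\}$ and $\Gamma_{k+1}=\Gamma_k\cup g_k\Gamma_k$. Thus $\Gamma_k$ consists of the products of $g_i$, $i<k$, with strictly decreasing indices.

\begin{lemma}\label{l:group}
A subset $K$ of a group $G$ is alternating if and only if there are $v,g_0,g_1,\ldots\in G$ such that, for all $k$ and all $a,b\in\Gamma_k$,
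\begin{equation}\label{eq:alt}
a^{-1}g_kbv\in K\iff k\text{ is even}.
\end{equation}
Moreover, let $I_0,I_1,\ldots$ be nonempty finite subsets of $\N$ with $\max I_k<\min I_{k+1}$, the elements of $I_k$ having the parity of $k$. Then~\eqref{eq:alt} is preserved when each $g_k$ is replaced by the product of the $g_i$, $i\in I_k$, in decreasing order of indices.
\end{lemma}

\begin{proof}
The formula $g_k=h(Z_kz_k)$ gives a bijection between morphisms $h$ and sequences $(g_k)$. By induction, $\Gamma_k$ is the set of images of the prefixes of $Z_k$. A Zimin factor of height $k$ consists of a suffix of $Z_k$, the letter $z_k$, and a prefix of $Z_k$. The images of these factors are therefore the elements $a^{-1}g_kb$ with $a,b\in\Gamma_k$. For the last assertion, each new element $a^{-1}g_kb$ can be written in terms of the original sequence as $a^{-1}g_ib'$, with $i=\max I_k$ and $a,b'\in\Gamma_i$.
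\end{proof}

\section{Limit measures and skew products}\label{s:limit}

Throughout this section and the next one, a language $L\subseteq A^*$ is fixed. We introduce limit measures in Section~\ref{ss:limit} and sated extensions in Section~\ref{ss:sated}. Section~\ref{ss:correlations} describes the correlations in a sated extension.

\subsection{First definitions}\label{ss:limit}

For a system $Y$, let $\Omega(Y)=Y\times Y\times\{0,1\}^{\Z^2}$, with coordinates $(y,y',\theta)$. It carries the commuting transformations
\[
T_1(y,y',\theta)=(Ty,y',(\theta_{p+1,q})_{p,q}),\qquad
T_2(y,y',\theta)=(y,Ty',(\theta_{p,q+1})_{p,q}).
\]
Define $\Theta(y,n)\in\{0,1\}^{\Z^2}$ by setting $\Theta(y,n)_{p,q}=1$ exactly when $p\leq n+q$ and $y_{[p,n+q)}\in L$. The map
\[
\iota\colon Y\times\Z\to\Omega(Y),\qquad \iota(y,n)=(y,T^ny,\Theta(y,n)),
\]
intertwines $T_1$ and $T_2$ with the maps
\begin{equation}\label{eq:moves}
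(y,n)\mapsto(Ty,n-1)\qquad\text{and}\qquad(y,n)\mapsto(y,n+1).
\end{equation}

A \emph{mean} on $Y$ is a positive linear functional $m$ on $\mathrm L^\infty(Y\times\Z)$ which is invariant under both maps~\eqref{eq:moves}, vanishes on $1_{\{n<0\}}$, and satisfies
\begin{equation}\label{eq:marginals}
m(a(y))=m(a(T^ny))=\int a\,d\mu\qquad\text{for all }a\in\mathrm L^\infty(Y).
\end{equation}
The means form a weak-$*$ compact convex set. It contains every cluster point of the functionals
\begin{equation}\label{eq:cesaro}
\Phi\longmapsto\frac1N\sum_{n=0}^{N-1}\int\Phi(y,n)\,d\mu(y).
\end{equation}

A \emph{box} is a set $B\times B'\times C\subseteq\Omega(Y)$, where $B,B'$ are measurable and $C$ is clopen. A mean $m$ defines a finitely additive function $\lambda(E)=m(1_E\circ\iota)$ on finite unions of boxes. Give $Y$ a Polish topology. By~\eqref{eq:marginals}, each box contains a compact box of nearly the same mass, so $\lambda$ extends to a probability measure on $\Omega(Y)$. We call $\lambda$ a \emph{limit measure}.

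A limit measure is invariant under $T_1$ and $T_2$, and its ergodicity always refers to this $\Z^2$-action. Under it, $(y,y')$ has distribution $\mu\times\mu$. Indeed, in $m(1_B(y)1_{B'}(T^ny))$ we may replace $1_{B'}$ by its ergodic averages, and then use~\eqref{eq:marginals}. The set $\Lambda(Y)$ of limit measures is nonempty, convex, and compact for the topology of convergence on each box.

\begin{lemma}\label{l:lift}
Let $Y$ be a system.
\begin{enumerate}
\item The extreme points of $\Lambda(Y)$ are ergodic.
\item If a system $Y'$ extends $Y$, then every ergodic $\lambda\in\Lambda(Y)$ is the projection of an ergodic element of $\Lambda(Y')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\lambda$ come from a mean $m$, and let $E$ be an invariant set of positive measure. It suffices to show that $\lambda(\,\cdot\mid E)$ is a limit measure. Choose finite unions of boxes $E_k$ with $\lambda(E\triangle E_k)\to0$. The functionals $\Phi\mapsto m(\Phi\cdot1_{E_k}\circ\iota)/\lambda(E)$ converge in norm. Their limit is invariant because $\lambda(E_k\triangle T_i^{-1}E_k)\to0$. Its two marginals on $Y$ are invariant probability measures bounded by $\mu/\lambda(E)$, so they equal $\mu$. It is thus a mean, and its limit measure is $\lambda(\,\cdot\mid E)$.

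(ii) Lift a mean $m$ defining $\lambda$ by applying $m$ to the function $(y,n)\mapsto\E(\Phi(\cdot,n)\mid Y)(y)$. This shows that the compact convex set of elements of $\Lambda(Y')$ which project to $\lambda$ is nonempty. Let $\lambda'$ be one of its extreme points. Conditioning $\lambda'$ on an invariant set of positive measure gives a limit measure, by the proof of~(i). Its projection is invariant and absolutely continuous with respect to $\lambda$, hence equal to $\lambda$. Therefore $\lambda'$ is ergodic.
\end{proof}

\subsection{Sated extensions}\label{ss:sated}

Let $\lambda$ be an ergodic limit measure. Choose random variables $\rho$ and $\kappa$ on $(\Omega(Y),\lambda)$, with values in standard spaces, which generate up to null sets the $T_2$-invariant sets and the $T_1$-invariant sets respectively. We call $\rho$ the \emph{row type} and $\kappa$ the \emph{column type}, and write $d\rho$ and $d\kappa$ for their distributions. Note that $y=y(\rho)$ is a function of $\rho$, and $y'=y'(\kappa)$ is a function of $\kappa$. The variables $\rho$ and $\kappa$ are independent, since the $T_2$-averages of a bounded $T_1$-invariant function converge to a function invariant under both maps, hence to a constant.

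A \emph{triple} $(Y,\lambda_0,\lambda_1)$ consists of a system and two ergodic limit measures. An \emph{extension} of it is a triple $(Y',\lambda_0',\lambda_1')$ such that $Y'$ extends $Y$ and $\lambda'_c$ projects to $\lambda_c$ for $c=0,1$. For $f\in\mathrm L^2(\lambda_c)$, consider the two \emph{energies}
\[
\|\E(f\mid y,\kappa)\|_2\qquad\text{and}\qquad\|\E(f\mid\rho,y')\|_2.
\]
They can be computed in any extension, using the coordinates and types of that extension, and they do not decrease along extensions. The triple is \emph{sated} if no extension increases any of these energies.

\begin{lemma}\label{l:sated}
Every triple has a sated extension.
\end{lemma}

\begin{proof}
We follow the energy increment argument of~\cite{Austin}. Construct successive extensions $(Y_j,\lambda_0^j,\lambda_1^j)$, choosing a countable dense subset of each $\mathrm L^2(\lambda_c^j)$ along the way. Arrange that each energy of each chosen function is examined at infinitely many steps. At step $j$, choose the next extension so that the energy under examination comes within $2^{-j}$ of its supremum over all extensions of the current triple.

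Let $Y$ be the inverse limit of the $Y_j$. Lift means defining the $\lambda_c^j$ to $Y$ as in Lemma~\ref{l:lift}, and take a cluster point. This gives a limit measure $\lambda_c$ which projects to every $\lambda_c^j$ and is therefore ergodic. An extension of $(Y,\lambda_0,\lambda_1)$ extends every stage, so it increases the energy examined at step $j$ by at most $2^{-j}$. Hence it does not increase the energies of the chosen functions. These functions are dense in $\mathrm L^2(\lambda_c)$, and the energies are $1$-Lipschitz in $f$.
\end{proof}

\subsection{Correlations in a sated extension}\label{ss:correlations}

A \emph{step function} on a product of two spaces is a function which is constant on the cells of a product of two finite measurable partitions. For measurable $\Phi\colon Y\times\Z\to[0,1]$ and $\psi\colon Y\times Y\to[0,1]$, write $\Phi\sim\psi$ if for every $\eta>0$ there is a step function $\chi\colon Y\times Y\to[0,1]$ such that
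\[
\|\psi-\chi\|_1<\eta\qquad\text{and}\qquad m\bigl(|\Phi(x,n)-\chi(x,T^nx)|\bigr)<\eta\ \text{ for every mean }m.
\]
This relation is preserved by finite products, and $a(x)b(T^nx)\sim a(x)b(x')$ for all measurable $a,b\colon Y\to[0,1]$.

\begin{lemma}\label{l:positive}
Let $\Phi\sim\psi$ and let $C\subseteq\{0,1\}^{\Z^2}$ be clopen. If $\int\psi(y,y')1_C(\theta)\,d\lambda>0$ for some limit measure $\lambda$, then $\int\Phi(x,n)1_C(\Theta(x,n))\,d\mu(x)>0$ for arbitrarily large $n$.
\end{lemma}

\begin{proof}
Let $m$ be a mean defining $\lambda$. Approximating by step functions shows that the first integral equals $m(\Phi\cdot1_C\circ\Theta)$. By invariance, $m$ vanishes on $1_{\{n<N\}}$ for every $N$.
\end{proof}

The next proposition is the only place where the definition of satedness is used. Its proof involves a skew product with a compact group which is produced by the language itself.

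\begin{proposition}\label{p:correlation}
Let $\lambda$ be one of the measures of a sated triple on $Y$, and let $f,g\colon\Omega(Y)\to[0,1]$ be measurable. With expectations taken under $\lambda$,
\begin{align*}
\E(f\cdot g\circ T_1^n\mid y=x)&\sim\int\E(f\mid y=x,\kappa)\,\E(g\mid y=x',\kappa)\,d\kappa,\\
\E(f\cdot g\circ T_2^n\mid y'=x)&\sim\int\E(f\mid\rho,y'=x)\,\E(g\mid\rho,y'=x')\,d\rho.
\end{align*}
\end{proposition}

\begin{proof}
We prove the first relation. The proof of the second is identical, with $(T_2,y',\rho)$ in place of $(T_1,y,\kappa)$. Disintegrate $\lambda=\int\lambda^x\,d\mu(x)$ over $y$, so that $T_1\lambda^x=\lambda^{Tx}$. The measure $\tilde\lambda=\int\lambda^x\times\lambda^x\,d\mu(x)$ is invariant under $T_1\times T_1$. Put $g^\perp=g-\E(g\mid y,\kappa)$, and let $H$ be the projection of $g^\perp\otimes g^\perp$ onto the invariant functions in $\mathrm L^2(\tilde\lambda)$.

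We claim that $H=0$. The bounded symmetric kernel $H$ defines a compact self-adjoint operator $H_x$ on the real space $\mathrm L^2(\lambda^x)$, and $T_1$ conjugates $H_x$ to $H_{Tx}$. As $\mu$ is ergodic, the nonzero eigenvalues of $H_x$ and their multiplicities are almost everywhere constant. Suppose that $H\neq0$. Then
\[
\int\langle H_xg^\perp,g^\perp\rangle\,d\mu(x)=\|H\|_2^2>0,
\]
so for some nonzero eigenvalue the eigenspace is not orthogonal to $g^\perp$, for a set of $x$ of positive measure. Choose orthonormal bases of these eigenspaces measurably in $x$. We obtain a square-integrable map $\xi\colon\Omega(Y)\to\R^d$ and a measurable map $U\colon Y\to\Ort(d)$ such that
\[
\xi\circ T_1=U(y)\xi\qquad\text{and}\qquad\E(g^\perp\xi\mid y)\neq0.
\]

Let $Y'$ be the skew product $(x,k)\mapsto(Tx,U(x)k)$ on $Y\times\Ort(d)$, with an ergodic measure projecting to $\mu$. Almost every ergodic component of the product of $\mu$ with Haar measure will do. Lemma~\ref{l:lift} extends the triple to $Y'$. If $(y,k)$ denotes the first coordinate of $\Omega(Y')$, then $k^{-1}\xi$ is $T_1$-invariant. Hence $\xi=k(k^{-1}\xi)$ is a function of the new first coordinate and the new column type. The first energy of $g^\perp$ was zero and has become positive. This contradicts satedness and proves the claim.

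Let $\Phi^\perp(x,n)=\E(f\cdot g^\perp\circ T_1^n\mid y=x)$, so that
\[
\Phi^\perp(x,n)^2=\int(f\otimes f)\cdot(g^\perp\otimes g^\perp)\circ(T_1\times T_1)^n\,d(\lambda^x\times\lambda^x).
\]
Let $H^{(J)}$ be the $J$-th ergodic average of $g^\perp\otimes g^\perp$. Then
\[
\frac1J\sum_{j=0}^{J-1}\Phi^\perp(x,n+j)^2\leq\int|H^{(J)}|\,d(\lambda^{T^nx}\times\lambda^{T^nx}).
\]
For every mean $m$, invariance and~\eqref{eq:marginals} give $m((\Phi^\perp)^2)\leq\|H^{(J)}\|_1$, which tends to $\|H\|_1=0$. Thus $m(|\Phi^\perp|)=0$, and we may assume that $g$ is a function of $(y,\kappa)$.

Finally, approximate $g$ by a step function $g'(y,\kappa)$ with values in $[0,1]$. This changes the left side by at most $\E(|g-g'|\mid y=T^nx)$, whose value under every mean is $\|g-g'\|_1$. It changes the right side by at most $\|g-g'\|_1$ in $\mathrm L^1$. Since $\kappa$ is $T_1$-invariant and independent of $y$, the left side for $g'$ equals the right side evaluated at $x'=T^nx$. That right side is a uniform limit of step functions of $(x,x')$, which completes the proof.
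\end{proof}

\section{Existence of the density}\label{s:existence}

This section proves Theorem~\ref{t:first-main}. The two patterns are extracted in Sections~\ref{ss:wild} and~\ref{ss:alternating}, and the formula is derived in Section~\ref{ss:formula}.

For $c\in\{0,1\}$, let $E_c=\{\theta_{0,0}=c\}$. Given an ergodic limit measure $\lambda$, a \emph{rectangle} is a set of the form $\{\rho\in P,\ \kappa\in Q\}$. It is \emph{monochromatic} if it is contained in $E_0$ or in $E_1$ up to a null set. We say that $\lambda$ is \emph{tiled} if countably many monochromatic rectangles cover almost all of $\Omega(Y)$.

\subsection{Wild languages}\label{ss:wild}

\begin{proposition}\label{p:wild}
If one of the measures $\lambda$ of a sated triple is not tiled, then $L$ is wild.
\end{proposition}

\begin{proof}
Take a countable union of monochromatic rectangles of maximal measure. Let $D$ be its complement, viewed as a set of pairs $(\rho,\kappa)$. Then $D$ has positive measure and meets every monochromatic rectangle in a null set.

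Fix a measurable set $P$ of row types and $c\in\{0,1\}$. For almost every $\kappa$,
\begin{equation}\label{eq:both}
\int_P1_D(\rho,\kappa)\,d\rho>0\quad\Longrightarrow\quad\int_P\lambda(E_c\mid\rho,\,y'=y'(\kappa))\,d\rho>0.
\end{equation}
Indeed, the set $Q$ of those $\kappa$ for which the second integral vanishes is defined by a condition on $y'$. Hence the rectangle $P\times Q$ meets $E_c$ in a null set, so it is monochromatic and meets $D$ in a null set. The statement with rows and columns exchanged holds for the same reason.

Let $I$ be a finite set of negative integers and $J$ a finite set of positive integers. For $\sigma\in\{0,1\}^J$ and $\tau\in\{0,1\}^I$, put
\[
C^\sigma=\{\theta_{0,j}=\sigma_j\text{ for all }j\in J\},\qquad C_\tau=\{\theta_{i,0}=\tau_i\text{ for all }i\in I\},
\]
and choose Borel versions of
\[
a_\sigma(\rho,x)=\lambda(C^\sigma\mid\rho,\,y'=x),\qquad b_\tau(x,\kappa)=\lambda(C_\tau\mid y=x,\,\kappa).
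\]
For a measurable set $F\subseteq Y$, call $(I,J,F)$ \emph{extendable} if the tuples $(x,(\rho_\sigma)_\sigma,(\kappa_\tau)_\tau)$ satisfying
\begin{equation}\label{eq:extendable}
x\in F,\quad a_\sigma(\rho_\sigma,x)>0,\quad b_\tau(x,\kappa_\tau)>0,\quad(\rho_\sigma,\kappa_\tau)\in D\qquad\text{for all }\sigma,\tau
\end{equation}
have positive product measure. Note that $(\varnothing,\varnothing,Y)$ is extendable. We show that a column or a row with prescribed entries can be added to any extendable $(I,J,F)$.

\emph{Adding a column.} Fix $t\in\{0,1\}^I$ and let
\[
F_n=\{x\in F\mid1_L(x_{[i,n)})=t_i\text{ for all }i\in I\}=\{x\in F\mid\Theta(x,n)\in C_t\}.
\]
We claim that $(I,J\cup\{n\},F_n)$ is extendable for arbitrarily large $n$. For $\bk=(\kappa_\tau)_\tau$, define
\begin{gather*}
P_{\bk}=\{\rho\mid(\rho,\kappa_\tau)\in D\text{ for all }\tau\},\qquad\gamma_{\bk}(x)=1_F(x)\prod_\tau b_\tau(x,\kappa_\tau),\\
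\Phi^{\bk}_{\sigma,c}(x,n)=\int_{P_{\bk}}\lambda(C^\sigma\cap T_2^{-n}E_c\mid\rho,\,y'=x)\,d\rho.
\end{gather*}
By Fubini's theorem, $(I,J\cup\{n\},F_n)$ is extendable if and only if
\begin{equation}\label{eq:goal}
\int\gamma_{\bk}(x)\,1_{C_t}(\Theta(x,n))\prod_{\sigma,c}\Phi^{\bk}_{\sigma,c}(x,n)\,d\mu(x)>0
\end{equation}
for a set of $\bk$ of positive measure. Apply Proposition~\ref{p:correlation} to the indicator functions of $C^\sigma\cap\{\rho\in P_{\bk}\}$ and $E_c$. Since $\rho$ is independent of $y'$, it gives
\[
\Phi^{\bk}_{\sigma,c}\sim\psi^{\bk}_{\sigma,c},\qquad\text{where }\ \psi^{\bk}_{\sigma,c}(x,x')=\int_{P_{\bk}}a_\sigma(\rho,x)\,\lambda(E_c\mid\rho,\,y'=x')\,d\rho.
\]
By Lemma~\ref{l:positive}, inequality~\eqref{eq:goal} holds for arbitrarily large $n$ as soon as
\begin{equation}\label{eq:limitgoal}
\iint\gamma_{\bk}(x)\,b_t(x,\kappa)\prod_{\sigma,c}\psi^{\bk}_{\sigma,c}(x,y'(\kappa))\,d\mu(x)\,d\kappa>0.
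\end{equation}
There are only countably many $n$, so it suffices to prove~\eqref{eq:limitgoal} for a set of $\bk$ of positive measure.

Adjoin to the tuples in~\eqref{eq:extendable} a further variable $\kappa$, subject to the same conditions as $\kappa_t$. By Fubini's theorem the resulting set still has positive measure. Hence, for a set of $(x,\bk,\kappa)$ of positive measure, we have $\gamma_{\bk}(x)b_t(x,\kappa)>0$ and each set
\[
\{\rho\in P_{\bk}\mid a_\sigma(\rho,x)>0,\ (\rho,\kappa)\in D\}
\]
has positive measure. For fixed $(x,\bk)$, apply~\eqref{eq:both} to $\{\rho\in P_{\bk}\mid a_\sigma(\rho,x)>0\}$. We find that all the numbers $\psi^{\bk}_{\sigma,c}(x,y'(\kappa))$ are positive for almost every such $(x,\bk,\kappa)$. This gives~\eqref{eq:limitgoal} and proves the claim.

\emph{Adding a row.} For $t\in\{0,1\}^J$ and arbitrarily large $n$, the data
\[
\bigl(I\cup\{-n\},\ J,\ \{x\in F\mid1_L(x_{[-n,j)})=t_j\text{ for all }j\in J\}\bigr)
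\]
are likewise extendable. To see the symmetry, substitute $x=T^n\tilde x$. The prescribed condition becomes $\Theta(\tilde x,n)\in C^t$. If $Q$ is a set of column types and $f$ is the indicator function of $C_\tau\cap\{\kappa\in Q\}$, then
\[
\lambda(C_\tau,\ \theta_{-n,0}=c,\ \kappa\in Q\mid y=x)=\E(1_{E_c}\cdot f\circ T_1^n\mid y=\tilde x).
\]
The preceding argument now applies with rows and columns exchanged, using the first relation of Proposition~\ref{p:correlation}.

Given any binary matrix indexed by $\N\times\N$, add its rows and columns alternately. After each step, shrink $F$ so that the new word $x_{[-n,0)}$ or $x_{[0,n)}$ is constant on it. This can be done while preserving extendability, since $A^*$ is countable. The resulting words $u_i$ and $v_j$ realize the matrix as $1_L(u_iv_j)$.
\end{proof}

\subsection{Alternating languages}\label{ss:alternating}

\begin{proposition}\label{p:alternating}
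Let $(Y,\lambda_0,\lambda_1)$ be a sated triple whose measures are both tiled. If $\lambda_0(E_0\mid y,y')\,\lambda_1(E_1\mid y,y')>0$ on a subset of $Y\times Y$ of positive measure, then $L$ is alternating.
\end{proposition}

\begin{proof}
Here we write a rectangle as $P\cap Q$, where $P\subseteq\Omega(Y)$ is $T_2$-invariant and $Q$ is $T_1$-invariant. By independence of the types,
\[
\lambda_c(P\cap Q\mid y,y')=\lambda_c(P\mid y)\,\lambda_c(Q\mid y').
\]
Up to a $\lambda_c$-null set, $E_c$ is a countable union of rectangles. We may therefore choose rectangles $P_c\cap Q_c\subseteq E_c$ (modulo $\lambda_c$) such that both sets
\[
B=\{x\mid\lambda_c(P_c\mid y=x)>0,\ c=0,1\},\quad B'=\{x\mid\lambda_c(Q_c\mid y'=x)>0,\ c=0,1\}
\]
have positive measure. By ergodicity there are $r\geq0$, a word $v$, and a set $F_0\subseteq B\cap T^{-r}B'$ of positive measure on which $x_{[0,r)}=v$. Replace $Q_c$ by $T_2^{-r}Q_c$. Then $\theta_{0,r}=c$ holds $\lambda_c$-almost everywhere on $P_c\cap Q_c$, and all four conditional probabilities are positive on $F_0$.

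We construct the words $h(z_k)$ by induction, together with sets $J_k\subseteq\N$ of cardinality $2^k$ containing $0$, and sets $F_k\subseteq Y$ of positive measure. Put
\[
P_c^k=\bigcap_{p\in J_k}T_1^{-p}P_c,\qquad Q_c^k=\bigcap_{q\in J_k}T_2^{-q}Q_c.
\]
We require the following for every $x\in F_k$.
\begin{enumerate}
\item $T^px\in F_0$ for all $p\in J_k$, and the factors of $x$ between consecutive elements of $J_k$ are the images under $h$ of the successive letters of $Z_k$.
\item The numbers $\alpha_c(x)=\lambda_c(P_c^k\mid y=x)$ and $\beta_c(x)=\lambda_c(Q_c^k\mid y'=x)$ are positive for $c=0,1$.
\end{enumerate}
These conditions hold for $k=0$ with $J_0=\{0\}$. Assume that they hold for $k$, and define
\begin{multline*}
\Phi(x,n)=1_{F_k}(x)\,1_{F_k}(T^nx)\\
\times\prod_{c=0,1}\lambda_c(P_c^k\cap T_1^{-n}P_c^k\mid y=x)\ \lambda_c(Q_c^k\cap T_2^{-n}Q_c^k\mid y'=x).
\end{multline*}
Independence of the types gives $\lambda_c(P_c^k\mid y,\kappa)=\alpha_c(y)$ and $\lambda_c(Q_c^k\mid\rho,y')=\beta_c(y')$. By Proposition~\ref{p:correlation},
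\[
\Phi\sim\gamma(x)\gamma(x'),\qquad\text{where }\gamma=1_{F_k}\alpha_0\alpha_1\beta_0\beta_1.
\]
Let $d=1$ if $k$ is even and $d=0$ otherwise. Let $C$ be the set of $\theta$ with $\theta_{p,q+r}=d$ for all $p,q\in J_k$. It contains $P_d^k\cap Q_d^k$ modulo $\lambda_d$, so
\[
\int\gamma(y)\gamma(y')1_C(\theta)\,d\lambda_d\geq\int\gamma\alpha_d\,d\mu\int\gamma\beta_d\,d\mu>0.
\]
Lemma~\ref{l:positive} yields $n>\max J_k$ and a set of positive measure on which $\Phi(x,n)>0$ and $\Theta(x,n)\in C$. Let $F_{k+1}$ be a subset of positive measure on which $x_{[\max J_k,n)}$ is constant, and call this word $h(z_k)$. With $J_{k+1}=J_k\cup(n+J_k)$, conditions (i) and (ii) hold for $k+1$.

A Zimin factor $w$ of height $k$ consists of a suffix of $Z_k$, the letter $z_k$, and a prefix of $Z_k$. By~(i), for $x\in F_{k+1}$ we have $h(w)v=x_{[p,n+q+r)}$ with $p,q\in J_k$. Since $\Theta(x,n)\in C$, this word lies in $L$ exactly when $k$ is even.
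\end{proof}

\subsection{A formula for the density}\label{ss:formula}

We can now prove our first main result, which we restate.

\firstmain*

\begin{proof}
Consider any sated triple. By Proposition~\ref{p:wild}, both of its measures are tiled. Put $w_c=\lambda_c(E_1\mid y,y')$. Proposition~\ref{p:alternating} gives $(1-w_0)w_1=0$ almost everywhere, and exchanging the two measures gives $(1-w_1)w_0=0$. Thus $w_0=w_1=w_0w_1$. In other words, there is a measurable set $R$ such that
\begin{equation}\label{eq:R}
\theta_{0,0}=1_R(y,y')
\end{equation}
almost everywhere for both measures.

Let $\mu$ be ergodic. Choose an ergodic limit measure on $A^\Z$, use it twice to form a triple, and pass to a sated extension. This provides a system $(Y,\bar\mu,T)$, a set $R\subseteq Y\times Y$, and an ergodic $\lambda_0\in\Lambda(Y)$ satisfying~\eqref{eq:R}.

Now let $\lambda_1$ be any ergodic element of $\Lambda(Y)$. In a sated extension of $(Y,\lambda_0,\lambda_1)$, both measures satisfy~\eqref{eq:R} for a common set $R'$. The first of them shows that $R'$ is the preimage of $R$, up to a null set for the product measure. Hence $\lambda_1$ satisfies~\eqref{eq:R} with the same set $R$. Consequently
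\[
\lambda\bigl(\{y\in B,\ y'\in B'\}\cap E_1\bigr)=(\bar\mu\times\bar\mu)\bigl(R\cap(B\times B')\bigr)
\]
for every extreme point $\lambda$ of $\Lambda(Y)$, by Lemma~\ref{l:lift}. The left side is continuous and affine in $\lambda$, so by the Krein--Milman theorem the identity holds on all of $\Lambda(Y)$. By~\eqref{eq:cesaro}, every cluster value of the averages in the statement is equal to the left side for some limit measure. This proves the formula, and the choice $B=B'=Y$ gives the density.

For a general invariant measure, existence follows from the ergodic decomposition and dominated convergence.
\end{proof}

\begin{remark}
All the words $u_iv_j$ and $h(w)v$ produced in Propositions~\ref{p:wild} and~\ref{p:alternating} have cylinders of positive measure. To obtain densities in a given shift space $X$, it therefore suffices to exclude the patterns whose words all occur in $X$.
\end{remark}

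\section{A characterization via alternation}\label{s:converse}

We now turn an alternating set into a measure without density. In a group this can be done in a minimal uniquely ergodic shift on a fixed finite alphabet, because the running product can be brought back to the identity.

\secondmain*

\begin{proof}
That (i) implies (ii) follows from Theorem~\ref{t:first-main}, and (ii) clearly implies (iii). Suppose that $K$ is alternating. Take $v$, $g_k$ and $\Gamma_k$ as in Lemma~\ref{l:group}, and let $L=\varphi^{-1}(Kv^{-1})$. Fix $0<\eta<1/12$ and an integer $t\geq1/\eta$.

We construct words $W_j$ with $\varphi(W_j)=1$ and integers $k_j$. Some positions $i$ of $W_j$ will be called \emph{good}, and for these the prefix of length $i$ will have its image in $\Gamma_{k_j}$. Let $W_0$ be a letter with trivial image, let its only position $0$ be good, and put $k_0=0$.

Given $W_j$, choose integers $k_j\leq\ell_1<\cdots<\ell_{t^2}<k_{j+1}$ with every $\ell_s\equiv j\pmod 2$. Since $\varphi$ is onto and $\varphi(W_j)=1$, there are words $p_s$ and $p_s'$ of the form $W_ja_1W_j\cdots a_mW_j$, with $a_i\in A$, whose images are $g_{\ell_s}$ and $g_{\ell_s}^{-1}$. Put
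\[
W_{j+1}=\prod_{s=1}^{t^2}p_sW_j^qp_s',
\]
where $q$ is so large that $|p_sp_s'|\leq\eta2^{-j-1}q|W_j|$ for all $s$. Call $p_sW_j^qp'_s$ the $s$-th \emph{section}. The good positions of $W_{j+1}$ are the good positions of the copies of $W_j$ which make up the blocks $W_j^q$.

At a good position of the $s$-th section, the prefix has image in $g_{\ell_s}\Gamma_{k_j}\subseteq\Gamma_{\ell_s+1}$, as required. By~\eqref{eq:alt}, a factor of $W_{j+1}$ joining good positions in distinct sections belongs to $L$ if and only if $j$ is even. By the choice of $q$, at least a proportion $1-\eta$ of the positions of each $W_j$ are good. Likewise, disjoint copies of $W_j$ cover at least a proportion $1-\eta$ of each later word.

Let $X$ be the set of sequences all of whose factors occur in some $W_j$. For $j'>j$, the word $W_{j'}$ begins and ends with $W_j$ and consists of copies of $W_j$ separated by at most one letter. Hence $X$ is minimal. Moreover, the frequency of a word $w$ in any sufficiently long factor of $X$ is within $O(|w|/|W_j|)$ of its frequency in $W_j$. So $X$ has a unique invariant measure $\mu$, given by the limiting frequencies in the words $W_j$.

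The sections of $W_{j+1}$ have lengths between $q|W_j|$ and $2q|W_j|$. Put $N_j=tq|W_j|$, and choose a position $i$ of $W_{j+1}$ and an integer $n\in[0,N_j)$ uniformly and independently. The probability that $i+n\geq|W_{j+1}|$ is at most $1/t$. The probability that $i$ and $i+n$ lie in the same section is at most $2/t$. Each of $i$ and $i+n$ is a position of $W_{j+1}$ that is not good with probability at most $\eta$. With probability at least $1-5\eta$, they are therefore good positions in distinct sections. It follows that
\[
\frac1{N_j}\sum_{n=0}^{N_j-1}\mu([L\cap A^n])
\]
is at least $1-6\eta$ for even $j$ and at most $6\eta$ for odd $j$. Thus (iii) fails.
\end{proof}

In a general monoid, a single measure on a countable alphabet detects alternation.

\begin{proposition}\label{p:monoid}
Let $K$ be a subset of a monoid $M$ which is not wild. Then $K$ is not alternating if and only if, for every countable alphabet $A$, every morphism $\varphi\colon A^*\to M$ and every $v\in M$, the language $\{w\mid\varphi(w)v\in K\}$ has a density under every shift-invariant probability measure.
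\end{proposition}

\begin{proof}
One direction follows from Theorem~\ref{t:first-main}. For the other, take $\varphi=h$ and $v$ from Definition~\ref{d:patterns}. Choose a $2$-adic integer $t$ according to Haar measure, and put $x_i=z_k$, where $k$ is the $2$-adic valuation of $t+i$. The distribution of $x$ is shift-invariant, and its nonempty factors are Zimin factors.

The word $x_{[0,n)}$ has height at least $k$ with probability $\min(1,n2^{-k})$. For $n=2^js$ with $1\leq s<2$, its height therefore has the parity of $j$ with probability
\[
1-\frac s2+\frac s8+\frac s{32}+\cdots=1-\frac s3.
\]
This function has mean $1/2$ on $[1,2]$, and $\int_1^{3/2}(1/2-s/3)\,ds=1/24$. The Ces\`aro means at $N=3\cdot2^{j-1}$ thus tend to $19/36$ along even $j$ and to $17/36$ along odd~$j$.
\end{proof}

\section{Examples}\label{s:examples}

We apply the main results to matrix groups in Section~\ref{ss:matrix} and to $\Z^d$ in Section~\ref{ss:abelian}. Section~\ref{ss:straus} shows that wild sets must be excluded.

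We use two standard facts on Vapnik--Chervonenkis classes~\cite[Chapter~4]{Dudley}. The positivity sets of the functions in a finite-dimensional vector space form such a class, and so do Boolean combinations of a bounded number of sets from such classes. If $f$ is a polynomial in the entries of a matrix, then the functions $v\mapsto f(uv)$ span a finite-dimensional space. Hence the Hankel matrix of a semialgebraic set of matrices omits some finite matrix, and the set is not wild. The same holds for Boolean combinations of half-spaces and cosets in $\Z^d$.

\subsection{Matrix groups}\label{ss:matrix}

\thirdmain*

\begin{proof}
By Theorem~\ref{t:first-main}, it suffices to show that $K$ is not alternating in $\GL_d(\R)$. Suppose that~\eqref{eq:alt} holds, and let $\Gamma=\bigcup_k\Gamma_k$. For even $k$ and $b\in\Gamma_k$, both $g_kv$ and $g_kbv$ lie in $K$, so $b\in vK^{-1}Kv^{-1}$. Thus $\Gamma$ is relatively compact.

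For each $\ell$, the products $\pi_m=g_{\ell+2m}\cdots g_{\ell+2}g_\ell$ lie in $\Gamma$. Some quotients $\pi_{m'}\pi_m^{-1}$ with $m'>m$ are therefore arbitrarily close to the identity. By the second part of Lemma~\ref{l:group}, we may assume that $g_k\to1$.

Let $\Delta=\Gamma^{-1}\Gamma v$, with the induced topology. Each point $a^{-1}bv$ of $\Delta$ is the limit of the points $a^{-1}g_kbv$, which for large $k$ lie in $\Delta$ and are alternately inside and outside $K$. So $1_K$ is nowhere locally constant on $\Delta$. On the other hand, the sign of a continuous function on $\Delta$ is locally constant on a dense open subset. Applying this to the finitely many polynomials defining $K$ gives a contradiction.
\end{proof}

\begin{example}\label{ex:rotation}
Let $\alpha/\pi$ be irrational. The language
\[
L=\{w\in\{a,b\}^*\mid\sin\bigl(\alpha(|w|_a-|w|_b)\bigr)>0\}
\]
is recognized by a semialgebraic subset of $\Ort(2)$, so it has a density under every invariant measure. It also has a ladder: choose words $u_i$ and $v_j$ whose angles are $s_i$ and $-t_j$ modulo $2\pi$, where $0<s_0<t_0<s_1<t_1<\cdots<1$. The two iterated limits of $1_L(u_iv_j)$ then differ.
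\end{example}

For orthogonal matrices, and hence for unitary ones, the formula can be made explicit.

\begin{proposition}\label{p:compact}
Let $\varphi\colon A^*\to\Ort(d)$ be a morphism, $K\subseteq\Ort(d)$ a semialgebraic set, and $\mu$ an ergodic measure on $A^\Z$. Let $p$ be the marginal on $\Ort(d)$ of any ergodic lift of $\mu$ to the skew product $(g,x)\mapsto(g\varphi(x_0),Sx)$. Then
\[
\delta_\mu(\varphi^{-1}(K))=\int p(gK)\,dp(g).
\]
\end{proposition}

\begin{proof}
Let $\pi_N$ be the average over $n<N$ of the distributions of $(g,g\varphi(x_{[0,n)}))$ under the lift. Both marginals of $\pi_N$ equal $p$, and by ergodicity $\pi_N(B\times B')\to p(B)p(B')$ for all Borel sets $B,B'$. We must show that $\pi_N(R)\to(p\times p)(R)$, where $R=\{(g,g')\mid g^{-1}g'\in K\}$.

For every Borel set $B$ of positive measure there is, by Noetherianity, a minimal algebraic set $V\subseteq\Ort(d)$ with $p(B\cap V)>0$. By exhaustion, almost all of $\Ort(d)$ is a countable disjoint union of Borel sets $B_i\subseteq V_i$, where $V_i$ is algebraic and its proper algebraic subsets meet $B_i$ in null sets. By Fubini's theorem, a polynomial in $(g,g')$ either vanishes on $V_i\times V_j$ or is nonzero almost everywhere on $B_i\times B_j$. Hence the restriction of $1_R$ to $V_i\times V_j$ is continuous at almost every point of $B_i\times B_j$.

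The restrictions of $\pi_N$ to $B_i\times B_j$ converge weakly, as measures on $V_i\times V_j$, to the restriction of $p\times p$. This gives the desired convergence on each $B_i\times B_j$. Since the marginals are fixed, finitely many of these sets carry nearly all the mass, uniformly in $N$.
\end{proof}

\subsection{Rational subsets of free Abelian groups}\label{ss:abelian}

The rational subsets of $\Z^d$ are the sets definable in Presburger arithmetic~\cite{ES,GS}. Equivalently, they are the Boolean combinations of cosets of a subgroup $N\Z^d$, $N\geq1$, and of finitely many half-spaces $\{f_i\geq c_i\}$, where the $f_i$ are nonzero integer linear forms.

\begin{corollary}
Let $A$ be finite, let $\varphi\colon A^*\to\Z^d$ be a surjective morphism mapping some letter to $0$, and let $K\subseteq\Z^d$ be rational. All the languages $\varphi^{-1}(K+g)$ have densities under all invariant measures if and only if $K$ is a Boolean combination of cosets of subgroups.
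\end{corollary}

\begin{proof}
By Theorem~\ref{t:second-main}, we must identify the rational sets which are not alternating.

Let $K$ be a Boolean combination of cosets, and suppose that it has a ladder. By Ramsey's theorem we may assume that, for $i\neq j$, membership of $u_i+v_j$ in each coset depends only on whether $i>j$. Some coset must distinguish the two cases. But a coset containing three entries of a $2\times2$ submatrix of $(u_i+v_j)$ contains the fourth. Taking $\{2,4\}\times\{1,3\}$ or $\{1,3\}\times\{2,4\}$ gives a contradiction. By Lemma~\ref{l:ladder}, $K$ is not alternating.

Conversely, let $K$ be rational and not alternating. We use induction on $d$, the case $d=0$ being trivial. For each open chamber $C$ cut out by the hyperplanes $f_i=0$, there is an $N\Z^d$-periodic set $K_C$ which agrees with $K$ at the points of $C$ where every $|f_i|$ exceeds $\max_j|c_j|$. Suppose that $v\in K_C\setminus K_{C'}$. Choose successively $g_k\in N\Z^d$ sufficiently deep in $C$ for even $k$, and in $C'$ for odd $k$. Then~\eqref{eq:alt} holds, a contradiction.

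So all the sets $K_C$ coincide, and $K$ agrees with a periodic set outside finitely many cosets $t+\ker f_i$. Each set $(K-t)\cap\ker f_i$ is rational and not alternating in $\ker f_i\cong\Z^{d-1}$, and the induction hypothesis concludes the proof.
\end{proof}

For instance, the positive integers form an alternating subset of $\Z$, with $v=0$ and $g_k=(-2)^k$. By the proof of Theorem~\ref{t:second-main}, the language $\{w\in\{a,b,c\}^*\mid|w|_a>|w|_b\}$ has no density in some minimal uniquely ergodic shift.

\subsection{A wild set without density}\label{ss:straus}

Our last example adapts Straus's construction of a set of positive density containing no translate of a set of finite sums (see~\cite[Example~2.1]{KMRR}).

\begin{example}\label{ex:straus}
For $v\in\Z$ put $n_v=100\cdot2^{|v|}$, and consider the set of integers
\[
K=\bigcup_{j\geq0}[4^j,2\cdot4^j)\ \setminus\ \bigcup_{v\in\Z}\{v+kn_v\mid k\geq1\}.
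\]
Since $v+kn_v\geq kn_v/2$, the removed set has upper density at most $\sum_v2/n_v=0.06$. So $K$ has lower density at most $1/3$ and upper density at least $2/3-0.06$. If $\varphi\colon A^*\to\Z$ maps a letter $a$ to $1$, then $\varphi^{-1}(K)$ has no density under the point mass at the constant sequence $a^\infty$.

However, $K$ is not alternating. Suppose that~\eqref{eq:alt} holds for some $v$. Any $n_v$ integers have a nonempty subfamily whose sum is divisible by $n_v$, so by Lemma~\ref{l:group} we may assume that every $g_k$ lies in $n_v\Z$. As $K\cap(v+n_v\Z)\subseteq\{v\}$, we get $g_2=0$. Then~\eqref{eq:alt} requires both $g_2+g_1+v\in K$ and $g_1+v\notin K$, which is absurd.

By Theorem~\ref{t:first-main}, $K$ is wild. Thus the hypothesis on the Hankel matrix cannot be removed from either main theorem.
\end{example}

\end{document}
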